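# The Refined Sphere Packing Bound Without Normal Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sphere packing bound with an $\Omega\big(n^{-0.5(1-E_{sp}'(R))}\big)$ prefactor is derived without the Berry–Esseen theorem, or any other normal approximation. The derivation covers constant composition codes, codes on (possibly non-stationary) Rényi symmetric channels, and codes on Gaussian channels. It rests on a short lower bound on the probability of a single interval, and on one concavity argument that identifies the exponent and its slope in all three models. The non-asymptotic theorems of Nakiboğlu are recovered in full, with slightly better constants.

## I. Introduction

For a few channels, the smallest error probability attainable at block length $n$ and rate $R$ has long been known up to a constant factor. Elias [1] treated the binary symmetric channel, Shannon [2] the Gaussian channel, and Dobrushin [3] the strongly symmetric channels. Between the critical rate and the capacity, and apart from singular cases, their results read
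$$P_e=\Theta\Big(n^{-\frac{1-E_{sp}'(R)}{2}}e^{-nE_{sp}(R)}\Big),\tag{1.1}$$
where $E_{sp}$ is the sphere packing exponent. A lower bound of this order is called a refined sphere packing bound (refined SPB).

Shannon, Gallager, and Berlekamp [4] proved a lower bound with this exponent for all discrete memoryless channels. They applied Chebyshev's inequality under a tilted measure, which costs a factor $e^{-O(\sqrt n)}$. Altuğ and Wagner [5], [6] came arbitrarily close to the power of $n$ in (1.1) using estimates of Bahadur–Rao type, and their method was extended to classical-quantum channels in [7]. Saddle point approximations give the prefactor under additional regularity hypotheses [8].

The closest work, and the simplest derivation we know of, is Nakiboğlu's [9]. Its main results, [9, Thms. V.1, V.8, V.10], are refined SPBs with explicit constants for the three models named in the abstract. Their proofs use the Berry–Esseen theorem with Shevtsova's numerically obtained constant $0.56$ [10], and a separate analysis of the exponent for each model. The later treatment of the underlying hypothesis testing problem in [11] also uses the Berry–Esseen theorem.

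Our aim is to prove the same three theorems with less. We keep the change of measure of [4] and the off-center interval of [9], and make three changes.

1. We bound the probability of that interval directly, using a classical band-limited minorant and three elementary inequalities for characteristic functions. The distribution is never compared with a normal one.
2. We average over the messages, as in the meta-converse [12], instead of discarding half of them. This halves the probability that the interval must carry.
3. We characterize the optimal order by one concavity argument. It replaces the differentiability and monotonicity results quoted in [9, §IV], the whole of [9, App. B], and the parametric formula for the Gaussian exponent.

The only results we quote are basic properties of the Augustin center [13], which already appears in the statements of the theorems.

Section II fixes the notation. Section III proves the interval estimate and applies it to hypothesis testing. Section IV treats the exponent. Section V deduces the three refined SPBs, and Section VI discusses the scope of the argument.

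## II. Model and Notation

A *channel* $W$ assigns a probability measure $W(x)$ on a measurable output space to each $x$ in an input set $\mathcal X$. The set of finitely supported probability mass functions on $\mathcal X$ is $\mathcal P(\mathcal X)$. The *product* of $W_1,\dots,W_n$ is the channel $W_{[1,n]}(x_1^n)=\bigotimes_t W_t(x_t)$.

An $(M,L)$ *code* assigns a codeword to each of $M$ messages, and a list of at most $L$ messages to each output. We write $w_m$ for the output distribution of message $m$, and $\mathcal E_m$ for the event that $m$ is on the list. The average error probability is
$$P_e=\frac1M\sum_m w_m(\mathcal E_m^c).$$
No output belongs to more than $L$ of the events $\mathcal E_m$, so every probability measure $q$ satisfies
$$\sum_m q(\mathcal E_m)\le L.\tag{2.1}$$

We identify measures with their densities with respect to a common dominating measure, and $\|\cdot\|$ is the $L^1$ norm.

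## III. Hypothesis Testing and the Probability of a Short Interval

In this section we bound $P_e$ by regarding each $\mathcal E_m$ as a test between $w_m$ and a fixed measure $q$. We first recall the tilting that connects the two hypotheses.

**Definition III.1.** Let $w$ and $q$ be probability measures that are not mutually singular, and let $\alpha\in(0,1)$. Put $\Lambda(\alpha)=\ln\int w^\alpha q^{1-\alpha}$. The *Rényi divergence* and the *tilted measure* of order $\alpha$ are
$$D_\alpha(w\|q)=\frac{\Lambda(\alpha)}{\alpha-1},\qquad v=e^{-\Lambda(\alpha)}w^\alpha q^{1-\alpha}.$$
For mutually singular measures, $D_\alpha=\infty$. The Kullback–Leibler divergence is denoted by $D_1$.

Under $v$, the log-likelihood ratio $\xi=\ln(w/q)$ has a finite moment generating function near zero. Its mean is $\Lambda'(\alpha)$ and its variance is $\Lambda''(\alpha)$. Hence
$$D_1(v\|q)=\alpha\Lambda'(\alpha)-\Lambda(\alpha),\qquad D_1(v\|w)=(\alpha-1)\Lambda'(\alpha)-\Lambda(\alpha).\tag{3.1}$$
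In terms of the *centered log-likelihood ratio* $S=\xi-\Lambda'(\alpha)$, we have, $v$-almost surely,
$$\ln\frac vq=D_1(v\|q)+\alpha S,\qquad \ln\frac vw=D_1(v\|w)+(\alpha-1)S.\tag{3.2}$$

If $w$ and $q$ are $n$-fold products, then so is $v$, and $S$ is a sum of independent zero-mean variables $X_1,\dots,X_n$. We call $a_k=\frac1n\sum_t\mathbf E_v|X_t|^k$, for $k=2,3$, the *tilted moments* of $(w,q)$. The next lemma is all we need to know about such sums.

**Lemma III.2.** Let $X_1,\dots,X_n$ be independent zero-mean random variables with $\sum_t\mathbf EX_t^2=a_2n>0$ and $\sum_t\mathbf E|X_t|^3\le a_3n$. Put
$$\delta=4\frac{a_3}{a_2}+8\sqrt{a_2}.\tag{3.3}$$
Then every open interval $J\subset[-\sqrt{a_2n},0]$ of length $\delta$ satisfies $\mathbf P\big[\sum_tX_t\in J\big]\ge n^{-1/2}$.

The tools in the proof are classical. The minorant is the Beurling–Selberg minorant of an interval, see [14]. Bounding probabilities by band-limited functions goes back to Esseen and to Prawitz [15]. Inequalities such as (3.5)–(3.7) are well known, and the method used for (3.7) is that of [16].

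*Proof.* Divide the variables and $J$ by $\sqrt{a_2n}$, so that the sum $S$ has unit variance. Put $s=n^{-1/2}$ and $\rho=a_3a_2^{-3/2}s$. Then $\sum_t\mathbf E|X_t|^3\le\rho$, and $s\le\rho$ by Jensen's inequality. The length $\ell=4\rho+8s$ and the midpoint $c$ of $J$ satisfy
$$4\rho\le\ell\le\min\{1,12\rho\},\qquad |c|\le1-\ell/2.$$

*The minorant.* Let $K(u)=1-u+\frac{\sin2\pi u}{2\pi}$ on $[0,1]$. Then $K\ge0$ and $K(u)+K(1-u)=1$. Direct integration gives
$$2\int_0^1K(u)\cos(2\pi ux)\,du=\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)}.$$
The left side is at most $1$, and the right side is at most $0$ for $|x|\ge1$. Substitute $x=2(S-c)/\ell$ and take expectations. With $T=4\pi/\ell$ and $\psi(\omega)=\mathbf E\cos(\omega(S-c))$, we get
$$\mathbf P[S\in J]\ge\frac{\ell}{2\pi}\int_0^TK(\omega/T)\psi(\omega)\,d\omega=\frac{\ell}{2\pi}\int_0^{T/2}\bar\psi(\omega)\,d\omega,\tag{3.4}$$
where $\bar\psi$ is the convex combination
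$$\bar\psi(\omega)=K(\omega/T)\,\psi(\omega)+\big(1-K(\omega/T)\big)\,\psi(T-\omega).$$

*Three inequalities.* Let $\phi(\omega)=\mathbf Ee^{i\omega S}$ and $h(\omega)=\omega(1-\rho\omega/\pi)$. Then
$$\operatorname{Re}\phi(\omega)\ge\cos\omega\qquad(0<\omega\le\pi/2),\tag{3.5}$$
$$|\operatorname{Im}\phi(\omega)|\le\rho\omega^3/6\qquad(\omega\ge0),\tag{3.6}$$
$$|\phi(\omega)|\le e^{-h(\omega)^2/2}\qquad(0\le\omega\le\pi/\rho).\tag{3.7}$$

For (3.5), the function $\cos x+\frac{\sin\omega}{2\omega}x^2$ has derivative $x\big(\frac{\sin\omega}\omega-\frac{\sin x}x\big)$, so it is smallest at $x=\pm\omega$. Take its expectation at $x=\omega S$.

For (3.6), the characteristic function of $X_t$ has imaginary part $\mathbf E[\sin\omega X_t-\omega X_t]$, whose modulus is at most $\omega^3\mathbf E|X_t|^3/6$. Now use $|\operatorname{Im}zz'|\le|\operatorname{Im}z|+|\operatorname{Im}z'|$ for $|z|,|z'|\le1$.

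For (3.7), let $Y_t=X_t-X_t'$, where $X_t'$ is an independent copy of $X_t$. Then $\sum_t\mathbf EY_t^2=2$, and
$$\mathbf E|Y_t|^3\le\mathbf E\big[Y_t^2(|X_t|+|X_t'|)\big]=2\mathbf E|X_t|^3+2\mathbf EX_t^2\,\mathbf E|X_t|\le4\mathbf E|X_t|^3.$$
We have $|\phi(\omega)|^2=\prod_t\big(1-2\mathbf E\sin^2(\omega Y_t/2)\big)$ and $|\sin y|\ge|y|(1-|y|/\pi)_+$. Therefore
$$-\ln|\phi(\omega)|\ge\frac{\omega^2}2\sum_t\mathbf E\Big[\frac{Y_t^2}2\Big(1-\frac{\omega|Y_t|}{2\pi}\Big)_+^2\Big]\ge\frac{\omega^2}2\Big(1-\frac{\rho\omega}\pi\Big)^2.$$
The last step is Jensen's inequality for the weights $Y_t^2/2$, whose total mass is one.

*Low frequencies.* Let $\omega\le\pi/2$. By (3.5) and (3.6), $\psi(\omega)\ge\cos\omega\cos c\omega-\rho\omega^3/6$. Since $1-K(u)\le\frac{2\pi^2}3u^3$,
$$\psi(\omega)-\bar\psi(\omega)\le\frac{\ell^3\omega^3}{48\pi}\le\frac{\rho\omega^3}{12}.$$
The cosine is concave and decreasing on $[0,\pi/2]$, so $\cos c\omega\ge(1-\ell)\cos\omega+\ell\cos(\omega/2)$. Integrating,
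$$\int_0^{\pi/2}\bar\psi\ge(1-\ell)\frac\pi4+\ell\,\frac{2\sqrt2}3-\frac{\pi^4}{256}\rho.\tag{3.8}$$

*High frequencies.* Let $\pi/2\le\omega\le T/2$. Since $T\le\pi/\rho$, we have $h(T-\omega)\ge h(\omega)\ge\omega/2$. Write $h(\omega)^2=(1-\lambda)\omega^2+\lambda\omega^2/4$. Then $\lambda\in[0,1]$ and $\lambda\le8\rho\omega/(3\pi)$. By (3.7) and the convexity of the exponential,
$$|\bar\psi(\omega)|\le e^{-h(\omega)^2/2}\le e^{-\omega^2/2}+\frac{8\rho\omega}{3\pi}\big(e^{-\omega^2/8}-e^{-\omega^2/2}\big).$$
The first term integrates to $0.145\ldots$ over $[\pi/2,\infty)$, and the second to $8\rho/\pi$ over $[0,\infty)$.

Subtracting these from (3.8) and rounding down gives $\int_0^{T/2}\bar\psi\ge0.63-(3\rho-0.15\ell)$. The term in parentheses is positive and $\ell\le1$. So (3.4) yields
$$2\pi\,\mathbf P[S\in J]\ge0.63\ell-(3\rho-0.15\ell)=0.12\rho+6.24s\ge6.36s>2\pi s.\qquad\blacksquare$$

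**Lemma III.3.** Consider an $(M,L)$ code, an order $\alpha\in(0,1)$, and a probability measure $q$. Let $v_m$ and $S_m$ be the tilted measure and the centered log-likelihood ratio of $(w_m,q)$. Suppose that, for every $m$,
$$D_1(v_m\|q)=\ln\tfrac ML,\qquad D_1(v_m\|w_m)=F,$$
and that $S_m$ is distributed under $v_m$ as a sum satisfying the hypotheses of Lemma III.2, with common $a_2$ and $a_3$. If
$$\sqrt{a_2n}-\frac{\ln4n}{2\alpha}\ge\delta,\tag{3.9}$$
then
$$P_e\ge e^{(\alpha-1)\delta}\,(4n)^{-\frac1{2\alpha}}\,e^{-F}.\tag{3.10}$$

*Proof.* Split the event $\{\tau_0<S_m<\tau_1\}$ according to whether $\mathcal E_m$ occurs. By (3.2),
$$v_m(\tau_0<S_m<\tau_1)\le\tfrac ML e^{\alpha\tau_1}q(\mathcal E_m)+e^{F+(\alpha-1)\tau_0}w_m(\mathcal E_m^c).$$
Averaging over $m$ and using (2.1), we get
$$\frac1M\sum_mv_m(\tau_0<S_m<\tau_1)\le e^{\alpha\tau_1}+e^{F+(\alpha-1)\tau_0}P_e.\tag{3.11}$$
Take $\tau_1=-\frac{\ln4n}{2\alpha}$ and $\tau_0=\tau_1-\delta$. By (3.9) and Lemma III.2, the left side is at least $n^{-1/2}=2e^{\alpha\tau_1}$. Hence $P_e\ge e^{\alpha\tau_1+(1-\alpha)\tau_0-F}$, which is (3.10). ∎

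## IV. The Augustin Center and the Sphere Packing Exponent

We now find an order $\alpha$ and a measure $q$ for which the number $F$ in Lemma III.3 is given by the sphere packing exponent.

### A. Augustin's Information Measures

**Definition IV.1.** For $p\in\mathcal P(\mathcal X)$ and $\alpha\in(0,1]$, let $D_\alpha(W\|q|p)=\sum_xp(x)D_\alpha(W(x)\|q)$. The same notation is used when the second argument is a channel. The *Augustin information*, and the *Augustin capacity* for a constraint set $\mathcal A\subset\mathcal P(\mathcal X)$, are
$$I_\alpha(p;W)=\inf_qD_\alpha(W\|q|p),\qquad C_\alpha=\sup_{p\in\mathcal A}I_\alpha(p;W).$$

Throughout this section, $\mathcal A$ is convex and $C_1<\infty$. We take the following facts from [13].

- **(A1)** For $\alpha\in(0,1]$, we have $C_\alpha=\min_q\sup_{p\in\mathcal A}D_\alpha(W\|q|p)$. The minimizer $q_\alpha$ is unique and is called the *Augustin center*. For $\mathcal A=\{p\}$ it is called the *Augustin mean*, and $W(x)\ll q_\alpha$ whenever $p(x)>0$.
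- **(A2)** On $(0,1]$, the capacity $C_\alpha$ is nondecreasing and continuous, and $q_\alpha$ is continuous in total variation.
- **(A3)** Without input constraints, the capacity of a product channel is the sum of the capacities of its components, and its center is the product of their centers.

### B. The Optimal Order

**Definition IV.2.** The *sphere packing exponent* is
$$E_{sp}(R)=\sup_{\eta\in(0,1)}\tfrac{1-\eta}\eta(C_\eta-R).$$
We call $p\in\mathcal A$ *extremal* if it maximizes $D_\eta(W\|q_\alpha|\,\cdot\,)$ over $\mathcal A$ for all $\alpha,\eta\in(0,1)$.

Each of our three models has an extremal $p$, so the following lemma covers them all.

**Lemma IV.3.** Let $p$ be extremal, and let $\lim_{\alpha\downarrow0}C_\alpha<R<C_1$. For $x$ in the support of $p$, let $V_\alpha(x)$ be the order $\alpha$ tilted measure of $(W(x),q_\alpha)$.

(a) Some $\alpha\in(0,1)$ satisfies $D_1(V_\alpha\|q_\alpha|p)=R$.

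(b) Every such $\alpha$ satisfies $D_1(V_\alpha\|W|p)=E_{sp}(R)>0$.

(c) For such an $\alpha$, suppose that $\ln(W(x)/q_\alpha)$ has positive variance under $V_\alpha(x)$ for some $x$ in the support of $p$. Then $E_{sp}'(R)=\frac{\alpha-1}\alpha$. This hypothesis holds whenever $W(x)\ll q_\alpha$ for all $x$ in the support of $p$.

*Proof.* Put
$$f(\eta)=\tfrac{1-\eta}\eta(C_\eta-R),\qquad g(\eta,\gamma)=\tfrac{1-\eta}\eta\big(D_\eta(W\|q_\gamma|p)-R\big).$$
By (A1) and extremality,
$$f(\eta)=g(\eta,\eta)\le g(\eta,\gamma)\qquad\text{for all }\eta,\gamma\in(0,1).\tag{4.1}$$
The function $g$ is continuous in $\gamma$. This follows from (A2), because Hölder's inequality gives $\big|\int w^\eta(q^{1-\eta}-\tilde q^{1-\eta})\big|\le\|q-\tilde q\|^{1-\eta}$.

Let $\Lambda_\gamma(\eta)=(\eta-1)D_\eta(W\|q_\gamma|p)$. Differentiation gives
$$\frac{\partial g}{\partial(1/\eta)}=\eta\Lambda_\gamma'(\eta)-\Lambda_\gamma(\eta)-R,\qquad \frac{\partial^2g}{\partial(1/\eta)^2}=-\eta^3\Lambda_\gamma''(\eta)\le0.\tag{4.2}$$
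Thus $g$ is concave in $1/\eta$. By (3.1), the equation in (a) says exactly that $\alpha$ maximizes $g(\cdot,\alpha)$.

(a) By (A2), $f$ is continuous on $(0,1]$, negative near $0$, positive just below $1$, and zero at $1$. So it has a maximizer $\alpha\in(0,1)$, and $f(\alpha)>0$. Fix $\eta\ne\alpha$, and take $\gamma$ strictly between $\alpha$ and $\eta$. By (4.1),
$$g(\gamma,\gamma)\le f(\alpha)\le g(\alpha,\gamma).$$
Concavity then forces $g(\eta,\gamma)\le g(\gamma,\gamma)\le f(\alpha)$. Letting $\gamma\to\alpha$ gives $g(\eta,\alpha)\le g(\alpha,\alpha)$, as required.

(b) If $\alpha$ maximizes $g(\cdot,\alpha)$, then it maximizes $f$, by (4.1). Substituting $R=\alpha\Lambda_\alpha'(\alpha)-\Lambda_\alpha(\alpha)$ into $g(\alpha,\alpha)$ and using (3.1), we get
$$E_{sp}(R)=g(\alpha,\alpha)=(\alpha-1)\Lambda_\alpha'(\alpha)-\Lambda_\alpha(\alpha)=D_1(V_\alpha\|W|p).$$

(c) The hypothesis says that $\Lambda_\alpha''(\alpha)>0$. By (4.2), $\alpha$ is then the only maximizer of $g(\cdot,\alpha)$, and hence of $f$. The usual envelope argument now applies. As $R'\to R$, the maximizers $\alpha'$ for the rate $R'$ stay away from $0$, so they converge to $\alpha$ by continuity and compactness. The difference quotient of $E_{sp}$ between $R$ and $R'$ lies between $\frac{\alpha-1}\alpha$ and $\frac{\alpha'-1}{\alpha'}$. This gives the derivative.

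Finally, if $W(x)\ll q_\alpha$ and the variance vanishes, then $V_\alpha(x)=W(x)$. By (b), this cannot happen for every $x$ in the support of $p$. ∎

## V. Refined Sphere Packing Bounds

Each theorem below combines Lemmas III.3 and IV.3. In each, $\delta$ is defined by (3.3), and the error bound is asserted when $a_2>0$ and (3.9) holds with $\alpha=\alpha^*$.

In place of $\delta$, the bounds in [9] have
$$\ln\Delta=2\sqrt{2\pi e}\Big(0.56\frac{a_3}{a_2}+\sqrt{a_2}\Big)\ge4.62\frac{a_3}{a_2}+8.26\sqrt{a_2}>\delta.$$
Thus (3.9) is a weaker condition, and (3.10) a stronger conclusion, than the corresponding statements with $\ln\Delta$.

### A. Constant Composition Codes

**Theorem V.1** (cf. [9, Thm. V.1]). Let $W$ be any channel, let $\mathcal A=\{p\}$, and suppose that $R=\frac1n\ln\frac ML$ satisfies $\lim_{\alpha\downarrow0}I_\alpha(p;W)<R<I_1(p;W)$. Then $E_{sp}$ is differentiable at $R$, and $\alpha^*=1/(1-E_{sp}'(R))$ satisfies $D_1(V_{\alpha^*}\|q_{\alpha^*}|p)=R$. Put $\xi_x=\ln(W(x)/q_{\alpha^*})$ and
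$$a_k=\sum_xp(x)\,\mathbf E_{V_{\alpha^*}(x)}\big|\xi_x-\mathbf E_{V_{\alpha^*}(x)}\xi_x\big|^k.$$
Under (3.9), every $(M,L)$ code of length $n$ whose codewords have empirical distribution $p$ satisfies
$$P_e\ge e^{(\alpha^*-1)\delta}(4n)^{-\frac1{2\alpha^*}}e^{-nE_{sp}(R)}.$$

*Proof.* The only member of $\mathcal A$ is extremal, and $C_1$ is finite because $p$ has finite support. Lemma IV.3 and (A1) give the assertions about $\alpha^*$.

Take $q=q_{\alpha^*}^{\otimes n}$. Each letter $x$ occurs $np(x)$ times in every codeword. Hence $D_1(v_m\|q)=nR$ and $D_1(v_m\|w_m)=nE_{sp}(R)$, and the tilted moments of $(w_m,q)$ are $a_2$ and $a_3$. Apply Lemma III.3. ∎

### B. Rényi Symmetric Channels

**Definition V.2** ([9, Def. V.2]). Let the output distributions of $W$ be dominated by a common probability measure, and let $q_\alpha$ be its unconstrained center. The channel is *Rényi symmetric* if, for each order $\alpha$ with finite capacity, the distribution of $\ln(W(x)/q_\alpha)\in(-\infty,\infty]$ under $W(x)$ does not depend on $x$.

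We use this property only for $\alpha\in(0,1)$.

**Theorem V.3** (cf. [9, Thm. V.8]). Let $W_1,\dots,W_n$ be Rényi symmetric channels with finite order one capacities. Let $C_\alpha$, $q_\alpha$, $V_\alpha$, and $E_{sp}$ refer to the unconstrained channel $W_{[1,n]}$, and suppose that $\lim_{\alpha\downarrow0}C_\alpha<\ln\frac ML<C_1$. Then some $\alpha^*\in(0,1)$ satisfies
$$D_1\big(V_{\alpha^*}(x_1^n)\|q_{\alpha^*}\big)=\ln\tfrac ML\qquad\text{for all }x_1^n.$$
For any such order, the tilted moments $a_2,a_3$ of $(W_{[1,n]}(x_1^n),q_{\alpha^*})$ do not depend on $x_1^n$. Under (3.9), every $(M,L)$ code satisfies
$$P_e\ge e^{(\alpha^*-1)\delta}(4n)^{-\frac1{2\alpha^*}}e^{-E_{sp}(\ln\frac ML)}.$$
Moreover, $\alpha^*=1/(1-E_{sp}'(\ln\frac ML))$ if $a_2>0$, or if $q_\alpha$ is the same for all $\alpha\in(0,1]$.

The condition $a_2>0$ says that the likelihood ratio of some component is not almost surely constant under the tilted measure. This is how it is stated in [9].

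*Proof.* By (A3), $q_\alpha$ is the product of the centers $q_{\alpha,t}$ of the components. Put $\xi_t=\ln(W_t(x_t)/q_{\alpha,t})$. For $\eta\in(0,1)$,
$$(\eta-1)D_\eta\big(W_{[1,n]}(x_1^n)\|q_\alpha\big)=\sum_t\ln\mathbf E_{W_t(x_t)}e^{(\eta-1)\xi_t}.$$
By symmetry, this does not depend on $x_1^n$. Hence every point mass is extremal, and the two divergences in (3.1) do not depend on $x_1^n$. Neither do the tilted moments, since tilting reweights the distribution of $\xi_t$ by a multiple of $e^{(\alpha-1)\xi_t}$.

Lemma IV.3, at the rate $\ln\frac ML$, now supplies $\alpha^*$ and the hypotheses of Lemma III.3 with $q=q_{\alpha^*}$. This proves the bound.

The last assertion is Lemma IV.3(c). Indeed, if $q_{\alpha^*}=q_1$, then $D_1(W_{[1,n]}(x_1^n)\|q_{\alpha^*})\le C_1<\infty$, which gives the absolute continuity needed there. ∎

### C. Additive White Gaussian Noise Channels

Let $W(x)=\mathcal N(x,\sigma^2)$ and $\mathcal A=\{p:\sum_xp(x)x^2\le\varrho\}$, where $\sigma,\varrho>0$. By the scalar Gaussian example in [13], $C_1=\frac12\ln(1+\varrho/\sigma^2)$ and $q_\alpha=\mathcal N(0,\theta)$. Here $\theta$ is the unique solution larger than $\sigma^2$ of
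$$\alpha\varrho\theta=(\theta-\sigma^2)u,\qquad\text{where }u=\alpha\theta+(1-\alpha)\sigma^2.\tag{5.1}$$

**Theorem V.4** (cf. [9, Thm. V.10]). Let $R=\frac1n\ln\frac ML\in(0,C_1)$ and
$$\alpha^*=\frac{e^{2R}-1}2\left(\sqrt{1+\frac{4\sigma^2}\varrho\,\frac{e^{2R}}{e^{2R}-1}}-1\right).$$
With $\theta$ and $u$ evaluated at $\alpha^*$, put
$$A=\frac{\theta-\sigma^2}u,\qquad B=\sqrt{\frac{\sigma^2\theta\varrho}{u^3}},\qquad a_2=\frac{A^2}2+B^2,\qquad a_3=8\Big(A^3+\sqrt{2/\pi}\,B^3\Big).$$
Then $\alpha^*=1/(1-E_{sp}'(R))$. Under (3.9), every $(M,L)$ code whose codewords satisfy $\sum_tx_t^2=n\varrho$ has
$$P_e\ge e^{(\alpha^*-1)\delta}(4n)^{-\frac1{2\alpha^*}}e^{-nE_{sp}(R)}.$$

In [9], $a_2$ is the same, and $a_3$ has $18$ in place of $8$, which only increases $\Delta$.

*Proof.* The divergence $D_\eta(W(x)\|q_\alpha)$ is an increasing affine function of $x^2$, so the point mass at $\sqrt\varrho$ is extremal. Taking $q=W(0)$ in (A1) shows that $C_\alpha\le\alpha\varrho/(2\sigma^2)$, which tends to $0$ with $\alpha$. Hence Lemma IV.3 applies, including part (c). Let $\alpha$ be the order it provides.

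Completing the square gives $V_\alpha(x)=\mathcal N(\alpha\theta x/u,\ \sigma^2\theta/u)$. By (5.1),
$$R=D_1\big(V_\alpha(\sqrt\varrho)\|q_\alpha\big)=\frac12\Big(\frac{\sigma^2}u+\frac{\alpha^2\theta\varrho}{u^2}-1+\ln\frac u{\sigma^2}\Big)=\frac12\ln\frac u{\sigma^2}.$$
Substituting $u=\sigma^2e^{2R}$ into (5.1) gives
$$\alpha^2+(e^{2R}-1)\alpha=\frac{\sigma^2}{\varrho}e^{2R}(e^{2R}-1).$$
The positive root is $\alpha^*$, so $\alpha=\alpha^*$.

Take $q=q_{\alpha^*}^{\otimes n}$. Both divergences in (3.1) are affine in $x^2$, so $D_1(v_m\|q)=nR$ and $D_1(v_m\|w_m)=nE_{sp}(R)$. Let $Z_1,\dots,Z_n$ be the outputs standardized under $v_m$; they are independent standard normal variables. For the codeword $x_1^n$,
$$S_m=\frac A2\sum_t(1-Z_t^2)+\frac B{\sqrt\varrho}\sum_tx_tZ_t.$$
As in [9], we use rotation invariance to replace every $x_t$ by $\sqrt\varrho$. Thus $S_m$ is distributed as a sum of $n$ independent copies of $\frac A2(1-Z^2)+BZ$, which has variance $a_2$. Its third absolute moment is at most $a_3$, because
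$$|y+z|^3\le4(|y|^3+|z|^3),\qquad \mathbf E|1-Z^2|^3\le1+\mathbf EZ^6=16,\qquad \mathbf E|Z|^3=2\sqrt{2/\pi}.$$
Apply Lemma III.3. ∎

**Remark V.5.** The condition printed in [9, Thm. V.10] is $\sqrt{a_2n}-\frac{\ln n}{2\alpha^*}\ge\Delta$, although its proof uses (3.9) with $\ln\Delta$ in place of $\delta$. Our bound also holds under the printed condition.

Suppose that the printed condition holds and (3.9) fails. Take $\tau_0=-\sqrt{a_2n}$ and $\tau_1=-\frac{\ln n}{2\alpha^*}$ in (3.11). Since $\Delta>e^\delta>2\delta$, Lemma III.2 applies to two disjoint subintervals, so the left side is at least $2n^{-1/2}$. Thus $P_e\ge n^{-1/2}e^{(1-\alpha^*)\tau_0-F}$. The failure of (3.9) means that $\tau_0>-\frac{\ln4n}{2\alpha^*}-\delta$, and (3.10) follows.

## VI. Discussion

The prefactor in all three theorems comes from one fact: under the tilted measure, an interval of length $\delta$ near the mean has probability at least $n^{-1/2}$. In Fourier terms, the first three moments give a positive contribution from the low frequencies, and the remaining frequencies seen by the minorant are too weak to cancel it.

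A reader who prefers to quote the Berry–Esseen theorem can obtain Lemma III.2 from it, with the longer length $\ln\Delta$, as in [9]. The rest of our argument then recovers the constants of [9]. The second and third changes listed in the introduction are therefore independent of the first.

We have not reproved the two-sided hypothesis testing estimate [9, Lemma III.4], which is a preliminary result there and is not needed here. Symmetry enters only to provide an extremal input distribution and to make the hypotheses of Lemma III.3 hold for all codewords at once. The argument does not address arbitrary codes on channels without symmetry.
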